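\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{THEOREM}{Theorem A}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\rlQ}{\mathsf{Q}}
\newcommand{\wlP}{\mathsf{P}}
\newcommand{\weyl}{\mathsf{W}}
\newcommand{\bR}{\mathbf{k}}
\newcommand{\KLR}{R^{\Lambda_0}}

\begin{document}

\title[The Ariki--Park theorem in type $A^{(2)}_{2\ell}$]
{A short proof of the Ariki--Park theorem on finite quiver Hecke algebras of type $A^{(2)}_{2\ell}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ariki and Park determined the representation type of the cyclotomic quiver Hecke algebras $R^{\Lambda_0}(\beta)$ of type $A^{(2)}_{2\ell}$. We deduce their theorem directly from the Kang--Kashiwara commutation relations for induction and restriction. The proof needs no derived equivalence, Fock space or crystal, and no calculation with the defining relations of the algebras.
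\end{abstract}

\maketitle

\section*{Introduction}

Erdmann and Nakano \cite{EN02} showed that the representation type of a block of the Hecke algebra of a symmetric group can be read off from its weight and the quantum characteristic. These blocks are level one examples, in affine type $A$, of the cyclotomic quiver Hecke algebras of Khovanov--Lauda and Rouquier \cite{KL09,R08}. The level one algebras $\KLR(\beta)$ of type $A^{(2)}_{2\ell}$ were studied by Ariki and Park \cite{AP14}, who named them \emph{finite quiver Hecke algebras} and proved the following.

\begin{THEOREM}[Theorem \ref{main}]
Let $\ell\ge1$. If $\KLR(\beta)\neq0$, then $\beta=\Lambda_0-\kappa+k\delta$ for exactly one pair $(\kappa,k)\in\weyl\Lambda_0\times\Z_{\ge0}$. For any such pair, the following hold.
\begin{enumerate}
\item If $k=0$, then $\KLR(\beta)$ is a simple algebra.
\item If $k=1$, then $\KLR(\beta)$ is representation-finite and is not semisimple.
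\item If $k\ge2$, then $\KLR(\beta)$ is wild.
\end{enumerate}
In particular, none of these algebras is tame.
\end{THEOREM}

Here $\weyl$ is the Weyl group and $\delta$ is the null root. The proof in \cite{AP14} has two stages. The first is a reduction to $\beta=k\delta$. It combines Kashiwara's biadjointness theorem \cite{Ka12}, the derived equivalences of Chuang and Rouquier \cite{CR08}, and theorems of Rickard \cite{Ri89} and Krause \cite{Kr97} on stable equivalence. The second is an analysis of $\KLR(\delta)$ and $\KLR(2\delta)$. It uses a dimension formula coming from the Fock space of neutral fermions, a count of irreducible modules by Young walls, an explicit construction of irreducible modules, and calculations with the defining relations. Graded dimension formulas were found later by Oh--Park \cite{OP} and Hu--Shi \cite{HS}, and the scheme of \cite{AP14}, with the same reduction, has been applied to other types and levels; see \cite{AP16,ASW23}, for example.

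The purpose of this paper is to prove Theorem A from the commutation relations of Kang and Kashiwara \cite{KK12} for the functors $E_i$ and $F_i$, which are also the starting point of \cite{AP14}. Apart from these, we use the elementary theory of $\mathfrak{sl}_2$ and three standard facts about finite dimensional algebras. Two observations make this possible.
\begin{itemize}
\item[(a)] The commutation relations are direct sum decompositions. Hence $\mathfrak{sl}_2$ acts on the vector space with basis the set of \emph{all} indecomposable modules. This gives the reduction to $k\delta$, the case $k=0$, and the passage from $k$ to $k+1$.
\item[(b)] At the end of an $\alpha_i$-string, induction or restriction changes the endomorphism algebra of a module only by adjoining one central element. We reach $\KLR(\delta)$ and $\KLR(2\delta)$ from simple algebras by steps of this kind alone.
\end{itemize}

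Several ideas are taken from earlier work. The projective modules $F_iL_i$ of Section \ref{sec:delta}, and the use of the commutation relations to find the homomorphisms between them, come from \cite{AP14}. So do the residue sequence behind Section \ref{sec:2delta}, the last step of that construction, the wild algebra to which it leads, and the case $p=1$ of Proposition \ref{summand}. Lemma \ref{end} is a special case of the recursion behind the dimension formula of \cite{HS}, in which we keep track of the multiplication. The preorder $\preceq$ used below is a module-by-module form of separable division \cite{Li11,Pe17}. We do not reprove the dimension formula or the derived equivalences of \cite{AP14}, since Theorem A no longer depends on them.

The paper is arranged as follows. Section 1 fixes the Cartan datum and lists the facts on finite dimensional algebras. Section 2 recalls the algebras and the commutation relations. Section 3 contains the proof of Theorem A.

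\section{Preliminaries}

We work over an algebraically closed field $\bR$ of any characteristic. All modules are finite dimensional. A tame algebra is understood to be representation-infinite, so that finite, tame and wild type are mutually exclusive.

\subsection{Cartan datum}

Let $\ell\ge1$ and $I=\{0,1,\dots,\ell\}$. The Cartan matrix $(a_{ij})$ of type $A^{(2)}_{2\ell}$ has $a_{ii}=2$, $a_{ij}=0$ for $|i-j|>1$, and $a_{ij}=-1$ for $|i-j|=1$, with the exceptions
$$a_{01}=a_{\ell-1,\ell}=-2\quad\text{if }\ell\ge2,\qquad a_{01}=-4\quad\text{if }\ell=1.$$
We write $\wlP$ for the weight lattice, $\alpha_i$ and $h_i$ for the simple roots and coroots, $\rlQ^+=\sum_i\Z_{\ge0}\alpha_i$, and $|\beta|$ for the height of $\beta\in\rlQ^+$. The fundamental weight $\Lambda_0$ satisfies $\langle h_i,\Lambda_0\rangle=\delta_{i0}$. The Weyl group $\weyl$ is generated by the reflections $r_i\mu=\mu-\langle h_i,\mu\rangle\alpha_i$. It preserves a symmetric form with
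$$(\alpha_i|\mu)=d_i\langle h_i,\mu\rangle,\qquad (d_0,\dots,d_\ell)=(1,2,\dots,2,4).$$
Put
$$\delta=2\alpha_0+\dots+2\alpha_{\ell-1}+\alpha_\ell,\qquad c=h_0+2h_1+\dots+2h_\ell.$$
Then $c$ vanishes on the root lattice, and the elements of the root lattice on which all $h_i$ vanish are the integer multiples of $\delta$.

The \emph{defect} of $\mu\in\wlP$ is $\df(\mu)=\frac12\bigl((\Lambda_0|\Lambda_0)-(\mu|\mu)\bigr)$, as in \cite{BKW11}. It is $\weyl$-invariant, and
\begin{equation}\label{defect}
\df(w\Lambda_0-k\delta)=2k,\qquad
\df(\mu\pm\alpha_i)=\df(\mu)-d_i\bigl(1\pm\langle h_i,\mu\rangle\bigr).
\end{equation}

We need one path in the orbit $\weyl\Lambda_0$. Let
$$(i_1,\dots,i_{2\ell})=(0,1,\dots,\ell-1,\ell,\ell-1,\dots,1),\qquad
\kappa_s=\Lambda_0-\alpha_{i_1}-\dots-\alpha_{i_s},$$
where the sequence is $(0,1)$ if $\ell=1$. The Cartan matrix gives
\begin{equation}\label{path}
\langle h_{i_s},\kappa_{s-1}\rangle=1\ \ (1\le s\le2\ell),\qquad
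\kappa_{2\ell}=\Lambda_0-\delta+\alpha_0,\qquad \langle h_0,\kappa_{2\ell}\rangle=3.
\end{equation}
In particular, $\kappa_s=r_{i_s}\kappa_{s-1}$ lies in $\weyl\Lambda_0$.

\subsection{Finite dimensional algebras}

For finite dimensional algebras $A$ and $B$, we write $A\preceq B$ if there are bimodules ${}_BX_A$ and ${}_AY_B$ such that every $A$-module $M$ is isomorphic to a direct summand of $Y\otimes_BX\otimes_AM$. This relation is transitive. It holds if $A$ is a quotient of $B$, with $X=Y=A$. It also holds if $A=\End_B(P)^{\rm op}$ for a projective module $P$, with $X=P$ and $Y=\Hom_B(P,B)$.

\begin{prop}[{a special case of \cite[Prop.2.3]{EN02}}]\label{transfer}
If $A\preceq B$ and $A$ is wild, then $B$ is wild.
\end{prop}

\begin{prop}[{Brenner, Drozd; see \cite[(1.2)]{Rin75}}]\label{drozd}
The algebra $\bR[x,y]/(x^2,xy^2,y^3)$ is wild.
\end{prop}

The \emph{separated graph} of a quiver has two vertices $i,i'$ for each vertex $i$ of the quiver, and an edge joining $i$ to $j'$ for each arrow $i\to j$.

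\begin{prop}[{Gabriel; see \cite[Thm.X.2.6]{ARS}}]\label{gabriel}
An algebra whose radical has square zero is representation-finite if and only if the separated graph of its quiver is a disjoint union of Dynkin diagrams of types $A$, $D$, $E$.
\end{prop}

\section{Cyclotomic quiver Hecke algebras}

\subsection{The algebras}

Fix polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)\in\bR[u,v]$ with $Q_{ii}=0$. For $i\ne j$, we require that $u^{-a_{ij}}$ occurs in $Q_{ij}$, and that $Q_{ij}$ is homogeneous of degree $-2(\alpha_i|\alpha_j)$ when $\deg u=2d_i$ and $\deg v=2d_j$. The choice is otherwise arbitrary.

Let $\beta\in\rlQ^+$ and $n=|\beta|$, and let $I^\beta$ be the set of $\nu\in I^n$ with $\sum_a\alpha_{\nu_a}=\beta$. The algebra $\KLR(\beta)$ is generated by orthogonal idempotents $e(\nu)$ $(\nu\in I^\beta)$ with sum $1$, elements $x_1,\dots,x_n$ which commute with each other and with the $e(\nu)$, and elements $\psi_1,\dots,\psi_{n-1}$. With $s_a=(a,a+1)$, the remaining relations are
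\begin{gather*}
\psi_ae(\nu)=e(s_a\nu)\psi_a,\qquad \psi_a\psi_b=\psi_b\psi_a\quad(|a-b|>1),\\
\psi_a^2e(\nu)=Q_{\nu_a\nu_{a+1}}(x_a,x_{a+1})e(\nu),\qquad x_1^{\langle h_{\nu_1},\Lambda_0\rangle}e(\nu)=0,\\
(\psi_ax_b-x_{s_a(b)}\psi_a)e(\nu)=\delta_{\nu_a,\nu_{a+1}}(\delta_{b,a+1}-\delta_{b,a})e(\nu),\\
\begin{split}
&(\psi_{a+1}\psi_a\psi_{a+1}-\psi_a\psi_{a+1}\psi_a)e(\nu)\\
&\qquad=\delta_{\nu_a,\nu_{a+2}}
\frac{Q_{\nu_a\nu_{a+1}}(x_a,x_{a+1})-Q_{\nu_a\nu_{a+1}}(x_{a+2},x_{a+1})}{x_a-x_{a+2}}\,e(\nu).
\end{split}
\end{gather*}
It is graded by $\deg e(\nu)=0$, $\deg x_ae(\nu)=2d_{\nu_a}$ and $\deg\psi_ae(\nu)=-(\alpha_{\nu_a}|\alpha_{\nu_{a+1}})$.

It is convenient to index the algebras by weights. We put $R_\mu=\KLR(\Lambda_0-\mu)$ if $\Lambda_0-\mu\in\rlQ^+$, and $R_\mu=0$ otherwise. Thus $R_{\Lambda_0}=\bR$. Modules are ungraded unless we say otherwise. The symbols $\Hom$ and $\End$ always refer to all homomorphisms, so that $\End(M)$ is a graded algebra when $M$ is graded.

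\subsection{Induction and restriction}

Let $\mu=\Lambda_0-\beta$ and $n=|\beta|$, and let $e(\beta,i)\in R_{\mu-\alpha_i}$ be the sum of the $e(\nu)$ with $\nu_{n+1}=i$. For an $R_\mu$-module $M$ and an $R_{\mu-\alpha_i}$-module $N$, set
$$F_iM=R_{\mu-\alpha_i}e(\beta,i)\otimes_{R_\mu}M,\qquad E_iN=e(\beta,i)N.$$
Functors to or from modules over the zero algebra are zero. Both $E_i$ and $F_i$ are given by tensoring with graded bimodules. The functor $F_i$ is left adjoint to the exact functor $E_i$, and so it preserves projective modules. We denote the unit by $\eta$ and the counit by $\varepsilon$. Multiplication by $x_{n+1}$ on the two bimodules defines natural endomorphisms of $E_i$ and of $F_i$. We denote both by $t$. They have degree $2d_i$.

The next theorem is valid for every symmetrizable Cartan matrix and every dominant weight. It is the only result on quiver Hecke algebras that we quote. The maps in (3) are written out in \cite[Thm.3.4]{Ka12}.

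\begin{thm}[{\cite[Cor.4.4, Thms.4.5, 5.1, 5.2]{KK12}}]\label{KK}
Let $M$ be an $R_\mu$-module and $m=\langle h_i,\mu\rangle$.
\begin{enumerate}
\item The algebra $R_\mu$ is finite dimensional, $F_i$ is exact, and $E_i$ preserves projective modules.
\item If $j\ne i$, then $E_iF_jM\cong F_jE_iM$.
\item If $m\ge0$, there is an isomorphism
$$F_iE_iM\oplus M^{\oplus m}\longrightarrow E_iF_iM$$
whose components on the copies of $M$ are $E_i(t^a)\circ\eta_M$, for $0\le a<m$. If $m\le0$, there is an isomorphism
$$F_iE_iM\longrightarrow E_iF_iM\oplus M^{\oplus(-m)}$$
whose components in the copies of $M$ are $\varepsilon_M\circ F_i(t^a)$, for $0\le a<-m$.
\end{enumerate}
\end{thm}

Since its left adjoint is exact, $E_i$ also preserves injective modules.

\section{Representation type of $\KLR(\beta)$}

\subsection{Weyl group invariance}

Let $G_\mu$ be the $\Q$-vector space with basis the isomorphism classes of indecomposable $R_\mu$-modules. By the Krull--Schmidt theorem, each $R_\mu$-module $M$ has a class $[M]\in G_\mu$, whose coordinates are the multiplicities of its indecomposable summands. Fix $i\in I$. The functors $E_i$ and $F_i$ induce operators $e$ and $f$ on $\bigoplus_\mu G_\mu$, and Theorem \ref{KK}(3) says that $ef-fe$ acts on $G_\mu$ as the scalar $\langle h_i,\mu\rangle$. Hence $\bigoplus_\mu G_\mu$ is an $\mathfrak{sl}_2$-module.

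\begin{prop}\label{summand}
Let $M$ be an $R_\mu$-module, $m=\langle h_i,\mu\rangle$ and $0\le p\le|m|$. Then $M$ is isomorphic to a direct summand of $E_i^pF_i^pM$ if $m\ge0$, and of $F_i^pE_i^pM$ if $m\le0$.
\end{prop}

\begin{proof}
Suppose that $m\ge0$. The commutation formula for divided powers in $U(\mathfrak{sl}_2)$ \cite[Lem.26.2]{Hum} gives
$$[E_i^pF_i^pM]=\sum_{a=0}^p\Bigl(\frac{p!}{a!}\Bigr)^2\binom{m}{p-a}[F_i^aE_i^aM].$$
All coefficients are non-negative integers, and that of the term $a=0$ is positive. For $m\le0$, exchange $e$ and $f$.
\end{proof}

\begin{thm}\label{weyl}
Let $\mu\in\wlP$ and $w\in\weyl$.
\begin{enumerate}
\item $R_\mu$ is zero, semisimple, or wild if and only if $R_{w\mu}$ has the same property.
\item $R_\mu$ and $R_{w\mu}$ have the same number of indecomposable modules, up to isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $w=r_i$.

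(1) Take $p=|m|$ in Proposition \ref{summand}. We obtain $R_\mu\preceq R_{r_i\mu}$. Hence $R_{r_i\mu}$ is nonzero if $R_\mu$ is, and it is wild if $R_\mu$ is, by Proposition \ref{transfer}. If $R_{r_i\mu}$ is semisimple, then every $R_\mu$-module is a summand of a projective module, because $E_i$ and $F_i$ preserve projective modules. So $R_\mu$ is semisimple. The converses follow on replacing $\mu$ by $r_i\mu$.

(2) The set of $\lambda\in\mu+\Z\alpha_i$ with $R_\lambda\neq0$ is bounded above, and it is stable under $r_i$ by (1). It is therefore finite, and $e$ and $f$ are nilpotent on $\bigoplus_{\lambda\in\mu+\Z\alpha_i}G_\lambda$. As usual, $\exp(f)\exp(-e)\exp(f)$ then maps $G_\mu$ bijectively onto $G_{r_i\mu}$.
\end{proof}

Up to this point the arguments apply to any Cartan type and any dominant weight. We now use the Cartan datum of Section 1.

\begin{cor}\label{weights}
\begin{enumerate}
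\item If $R_\mu\neq0$, then $\mu=\kappa-k\delta$ for a unique pair $(\kappa,k)\in\weyl\Lambda_0\times\Z_{\ge0}$. In particular, $\df(\mu)=2k\ge0$.
\item If $\kappa\in\weyl\Lambda_0$, then $R_\kappa$ is a simple algebra, and its irreducible module $L(\kappa)$ admits a grading.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Theorem \ref{weyl}, the orbit $\weyl\mu$ lies in $\Lambda_0-\rlQ^+$. An element $\lambda=\Lambda_0-\beta$ of the orbit with $|\beta|$ minimal is dominant. As $\langle c,\lambda\rangle=1$, this forces $\langle h_i,\lambda\rangle=\delta_{i0}$ for all $i$. Hence $\beta=k\delta$ with $k\in\Z_{\ge0}$, and $\mu\in\weyl\Lambda_0-k\delta$. Uniqueness follows from \eqref{defect}.

(2) Like $R_{\Lambda_0}=\bR$, the algebra $R_\kappa$ is semisimple and has exactly one indecomposable module. So it is simple. Let $L$ be a minimal nonzero graded left ideal. Its nonzero homogeneous endomorphisms are invertible, hence of degree $0$. Thus $\End(L)=\bR$, and $L$ is irreducible.
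\end{proof}

From now on we fix a grading on each $L(\kappa)$.

\subsection{Endomorphism algebras}

All the endomorphism algebras that we need are given by the following lemma.

\begin{lemma}\label{end}
Suppose that $m=|\langle h_i,\mu\rangle|$ is positive and that
\begin{equation}\label{small}
\df(\mu)<d_i(m+1).
\end{equation}
Let $T=F_i$ if $\langle h_i,\mu\rangle>0$, and $T=E_i$ otherwise. Then, for any graded $R_\mu$-module $M$, the map
$$\End(M)^{\oplus m}\longrightarrow\End(TM),\qquad(\phi_a)\longmapsto\sum_{a=0}^{m-1}t^a\,T(\phi_a)$$
is bijective, and $t$ is central in $\End(TM)$. In particular,
\begin{enumerate}
\item if $m=1$, then $\End(TM)\cong\End(M)$ as graded algebras;
\item if $\End(M)=\bR$, then $\End(TM)=\bR[t]/(t^m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=F_i$. By \eqref{defect} and \eqref{small} we have $\df(\mu+\alpha_i)<0$, so $E_iM=0$ by Corollary \ref{weights}(1). The adjunction $\End(F_iM)\cong\Hom(M,E_iF_iM)$ sends $t^aF_i(\phi)$ to $E_i(t^a)\circ\eta_M\circ\phi$. Hence our map is obtained by applying $\Hom(M,-)$ to the isomorphism $M^{\oplus m}\to E_iF_iM$ of Theorem \ref{KK}(3).

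If $T=E_i$, then $F_iM=0$ in the same way. The adjunction $\End(E_iM)\cong\Hom(F_iE_iM,M)$ sends $E_i(\phi)t^a$ to $\phi\circ\varepsilon_M\circ F_i(t^a)$, and we apply $\Hom(-,M)$ to the second isomorphism of Theorem \ref{KK}(3).

In both cases $t$ commutes with each $T(\phi)$ by naturality, and $T$ preserves degrees. In (2), the degree of $t^m$ exceeds those of the basis elements $1,\dots,t^{m-1}$, so $t^m=0$.
\end{proof}

Note that \eqref{small} always holds for $\mu\in\weyl\Lambda_0$.

\subsection{The algebra $\KLR(\delta)$}\label{sec:delta}

In this subsection $\mu=\Lambda_0-\delta$, and $J$ is the set of $i\in I$ with $R_{\mu+\alpha_i}\ne0$. We have $0\in J$ by \eqref{path} and Corollary \ref{weights}(2). By \eqref{defect}, the defect of $\mu+\alpha_i$ is $0$ for $i<\ell$, and $-2$ for $i=\ell$. Hence Corollary \ref{weights}(1) shows that $\ell\notin J$, and that $\mu+\alpha_i\in\weyl\Lambda_0$ for $i\in J$. For $i\in J$, put
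$$L_i=L(\mu+\alpha_i),\qquad P_i=F_iL_i,\qquad m_i=\langle h_i,\mu+\alpha_i\rangle=2+\delta_{i0}.$$

\begin{lemma}\label{projectives}
Let $i,j\in J$.
\begin{enumerate}
\item $\End(P_i)=\bR[t_i]/(t_i^{m_i})$, where $t_i$ is the action of $t$.
\item $\dim\Hom(P_i,P_j)$ is $1$ if $|i-j|=1$, and $0$ if $|i-j|>1$.
\item The $P_i$ form a complete set of pairwise non-isomorphic indecomposable projective $\KLR(\delta)$-modules, and they are injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is Lemma \ref{end}(2).

(2) By adjunction and Theorem \ref{KK}(2),
$$\Hom(P_i,P_j)\cong\Hom(L_i,F_jE_iL_j).$$
Here $E_iL_j$ is an $R_\lambda$-module, for $\lambda=\mu+\alpha_j+\alpha_i$. If $|i-j|>1$, then $\langle h_i,\mu+\alpha_j\rangle\ge0$, so that $\df(\lambda)<0$ and $E_iL_j=0$.

Suppose that $|i-j|=1$. Since $i,j<\ell$, we have $\langle h_i,\mu+\alpha_j\rangle=\delta_{i0}+a_{ij}=-1$, and likewise $\langle h_j,\mu+\alpha_i\rangle=-1$. Thus $\lambda=r_i(\mu+\alpha_j)\in\weyl\Lambda_0$ and $\langle h_j,\lambda\rangle=1$. Two applications of Lemma \ref{end}(1) give $\End(F_jE_iL_j)=\bR$, whence $F_jE_iL_j\cong L_i$.

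(3) The $P_i$ are projective because the $L_i$ are. They are indecomposable and pairwise non-isomorphic by (1) and (2). An irreducible $R_\mu$-module $S$ is the direct sum of its subspaces $E_iS$. So $E_iS\neq0$ for some $i\in J$, and then $\Hom(P_i,S)\cong\Hom(L_i,E_iS)\ne0$. Thus the list is complete.

Since $\df(\mu+2\alpha_i)<0$, the class $v=[L_i]$ is a highest weight vector of weight $m_i$ for the $\mathfrak{sl}_2$ attached to $i$. Hence $ef^av=a(m_i-a+1)f^{a-1}v$, and $e^{m_i-1}f^{m_i}v$ is a positive multiple of $fv=[P_i]$. In other words, $P_i$ is a summand of $E_i^{m_i-1}F_i^{m_i}L_i$. Now $F_i^{m_i}L_i$ is injective, being a module over the simple algebra $R_{r_i(\mu+\alpha_i)}$, and $E_i$ preserves injective modules.
\end{proof}

\begin{prop}\label{k=1}
The algebra $\KLR(\delta)$ is representation-finite and is not semisimple.
\end{prop}

\begin{proof}
It is not semisimple because $\End(P_0)=\bR[t_0]/(t_0^3)$.

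By Lemma \ref{projectives}, its module category is equivalent to the category of right modules over the basic self-injective algebra $B=\End(\bigoplus_{i\in J}P_i)$. The radical $\mathfrak r$ of $B$ has a basis consisting of the $t_i^a$ with $0<a<m_i$, and of one map $b_{ji}\colon P_i\to P_j$ for each ordered pair in $J$ with $|i-j|=1$. Put $z_i=t_i^{m_i-1}$ and $Z=\sum_{i\in J}\bR z_i$.

A nilpotent operator on a one dimensional space is zero, so $t_jb_{ji}=b_{ji}t_i=0$. It follows that $Z$ is a two-sided ideal with $\mathfrak rZ=Z\mathfrak r=0$. The product $b_{ij}b_{ji}$ is killed by $t_i$, so it lies in $\bR z_i$. Any other composite of two of the $b$'s lies in some $\Hom(P_i,P_{i\pm2})=0$. Finally, $t_i^2\in Z$ since $m_i\le3$. Therefore $\mathfrak r^2\subseteq Z$.

Thus the radical of $B/Z$ has square zero, and it has a basis consisting of $t_0$ and the $b_{ji}$. The separated graph of $B/Z$ is a finite subgraph of the line
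$$\cdots\;-\;2\;-\;1'\;-\;0\;-\;0'\;-\;1\;-\;2'\;-\;\cdots,$$
and so $B/Z$ is representation-finite by Proposition \ref{gabriel}.

It remains to consider an indecomposable right $B$-module $N$ with $NZ\ne0$. Choose $u\in N$ and $i\in J$ with $uz_i\ne0$, and let $1_i\in B$ be the identity of $P_i$. The module $1_iB$ is indecomposable and injective, so its socle is $\bR z_i$. Hence the map $1_iB\to N$, $b\mapsto ub$, is injective and splits. We conclude that $N\cong1_iB$, which leaves finitely many possibilities.
\end{proof}

\subsection{The algebra $\KLR(2\delta)$}\label{sec:2delta}

We follow the path \eqref{path}, translated by $-\delta$.

\begin{prop}\label{k=2}
The algebra $\KLR(2\delta)$ is wild.
\end{prop}

\begin{proof}
Let $\kappa=r_0\kappa_{2\ell}=\Lambda_0-\delta-2\alpha_0$. Then $\langle h_0,\kappa\rangle=-3$ and $\kappa+\alpha_0=\kappa_1-\delta$. Define graded projective modules
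$$M_1=E_0L(\kappa),\qquad M_s=F_{i_s}M_{s-1}\quad(2\le s\le2\ell),\qquad P=F_0M_{2\ell}.$$
Here $M_s$ is a module over $R_{\kappa_s-\delta}$, and $P$ is a module over $R_{\Lambda_0-2\delta}=\KLR(2\delta)$. Each weight $\kappa_s-\delta$ has defect $2$. We apply Lemma \ref{end} at every step.
\begin{itemize}
\item The first step has $m=3$ and starts in $\weyl\Lambda_0$. It gives $\End(M_1)=\bR[x]/(x^3)$ with $\deg x=2$.
\item The step from $M_{s-1}$ to $M_s$ has $m=1$ by \eqref{path}. Condition \eqref{small} reads $2<2d_{i_s}$, which is true as $i_s\ne0$. So the graded endomorphism algebra does not change.
\item The last step has $m=3$ by \eqref{path}, and \eqref{small} reads $2<4$. It adjoins a central element $y$ of degree $2$.
\end{itemize}
Hence $\End(P)$ is a commutative graded algebra with basis $\{x^ay^b\mid0\le a,b\le2\}$, where $\deg x=\deg y=2$. The kernel of the surjection $\bR[x,y]\to\End(P)$ is a homogeneous ideal. As $1,x,y,x^2,xy,y^2$ belong to the basis, this kernel lies in $(x,y)^3\subseteq(x^2,xy^2,y^3)$. Therefore
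$$\bR[x,y]/(x^2,xy^2,y^3)\preceq\End(P)\preceq\KLR(2\delta),$$
and Propositions \ref{transfer} and \ref{drozd} finish the proof.
\end{proof}

\subsection{The general case}

\begin{thm}\label{main}
Let $\ell\ge1$. If $\KLR(\beta)\ne0$, then $\beta=\Lambda_0-\kappa+k\delta$ for exactly one pair $(\kappa,k)\in\weyl\Lambda_0\times\Z_{\ge0}$. For any such pair, the following hold.
\begin{enumerate}
\item If $k=0$, then $\KLR(\beta)$ is a simple algebra.
\item If $k=1$, then $\KLR(\beta)$ is representation-finite and is not semisimple.
\item If $k\ge2$, then $\KLR(\beta)$ is wild.
\end{enumerate}
In particular, none of these algebras is tame.
\end{thm}

\begin{proof}
The first assertion and (1) are contained in Corollary \ref{weights}. Since $\kappa-k\delta$ is $\weyl$-conjugate to $\Lambda_0-k\delta$, Theorem \ref{weyl} reduces (2) and (3) to the case $\kappa=\Lambda_0$. Thus (2) follows from Proposition \ref{k=1}.

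We prove (3) by induction on $k$, starting from Proposition \ref{k=2}. If it holds for $k$, then $R_{\kappa_{2\ell}-k\delta}$ is wild. As $\langle h_0,\kappa_{2\ell}-k\delta\rangle=3$, Proposition \ref{summand} with $p=1$ gives
$$R_{\kappa_{2\ell}-k\delta}\preceq R_{\kappa_{2\ell}-k\delta-\alpha_0}=\KLR((k+1)\delta).$$
So $\KLR((k+1)\delta)$ is wild by Proposition \ref{transfer}.
\end{proof}

\end{document}
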